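\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand\RRR{\mathbb{R}}
\newcommand\ZZZ{\mathbb{Z}}
\newcommand\HHH{\mathbb{H}}
\newcommand\Orb{\mathcal{O}}
\newcommand\Stab{\mathcal{S}}
\newcommand\Pure{\mathcal{P}}
\newcommand\Diff{\mathcal{D}}
\newcommand\Comp{\mathcal{C}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\id{\mathrm{id}}
\newcommand\step[1]{\medskip\noindent{\bf Step #1.}}

\title[Fundamental groups of orbits in dimension three]
{Fundamental groups of orbits of Morse functions on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

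\begin{document}

\begin{abstract}
Let $M$ be a closed orientable $3$-manifold, $f$ be a Morse function on $M$, and $\Orb(f)$ be the orbit of $f$ under the right action of the diffeomorphism group of $M$.
On orientable surfaces other than the sphere and the torus such orbits have polycyclic fundamental groups, by a theorem of S.~Maksymenko.
We show that in dimension three $\pi_1\Orb(f)$ is poly-free up to finite index and a solvable kernel, and we find where the analogy with surfaces ends.

Consider a path component of the space of Morse functions with one minimum, one maximum, and at least six critical points.
All the groups $\pi_1\Orb(f)$ in this component are virtually solvable if and only if the associated Heegaard splitting is strongly irreducible.
From ten critical points on, the same condition is equivalent to all these groups being finitely generated.
Moreover, every irreducible $M$, for instance the $3$-sphere, carries for each $n\geq1$ a Morse function such that $\pi_1\Orb(f)$ is of type $F_{n-1}$ but not of type $F_n$.
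\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed connected smooth manifold and $\Diff(M)$ be its diffeomorphism group.
Composition defines a right action of $\Diff(M)$ on $C^\infty(M,\RRR)$, so every function $f$ has a \emph{stabilizer} and an \emph{orbit},
\begin{align*}
\Stab(f)&=\{h\in\Diff(M)\mid f\circ h=f\}, &
\Orb(f)&=\{f\circ h\mid h\in\Diff(M)\}.
\end{align*}
All these spaces carry the $C^\infty$ topology, and $f$ is the base point of $\Orb(f)$.
We write $\Stab'(f)$ for the group of those elements of $\Stab(f)$ which are isotopic to the identity in $\Diff(M)$.

For Morse functions on surfaces, S.~Maksymenko \cite{M06} found the homotopy type of the components of $\Stab(f)$ and the higher homotopy groups of $\Orb(f)$.
In \cite{M14} he determined $\pi_1\Orb(f)$ for orientable surfaces other than the sphere and the torus.
The groups that occur are exactly those built from the trivial group by direct products and by semidirect products $A^m\rtimes\ZZZ$, where $\ZZZ$ permutes the factors cyclically.
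In particular they are polycyclic.
Related results of E.~Kudryavtseva \cite{Ku}, B.~Feshchenko and others are surveyed in \cite{M21}.

In higher dimensions, O.~Khokhliuk and S.~Maksymenko \cite{KM1,KM2} studied diffeomorphisms preserving Morse--Bott functions, notably the simplest ones on lens spaces.
J.~Leygonie and D.~Beers \cite{LB} identified the path components of orbits of Morse functions with those of the fibres of the persistent homology map.
They noted that the obstacle to computing their homotopy groups on $3$-manifolds is the lack of information about the stabilizer.

This paper treats $\pi_1\Orb(f)$ in dimension three.
Theorem~\ref{th:structure} gives its general structure.
The main results are Theorem~\ref{th:dichotomy}, which shows that solvability and finite generation are governed by strong irreducibility of Heegaard splittings, and Theorem~\ref{th:lengths}, which shows that every finiteness length occurs.

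\subsection{Preliminaries}
Except in Proposition~\ref{pr:high}, $M$ is from now on a closed connected oriented $3$-manifold.
Distinct critical points of a Morse function may have the same value.
Critical points of index $1$ or $2$ are called \emph{saddles}.
We will use the following known results.

\begin{theorem}\label{th:known}
{\rm 1) \cite{Ce70,Se}.}
For a Morse function $f$ on a closed manifold of any dimension, the map $\Diff(M)\to\Orb(f)$, $h\mapsto f\circ h$, is a Serre fibration.
Hence there is an exact sequence
\begin{equation}\label{eq:seq}
\pi_1\Diff(M)\longrightarrow\pi_1\Orb(f)\longrightarrow\pi_0\Stab'(f)\longrightarrow1.
\end{equation}

{\rm 2) (See \cite{Ha76,Ha83,Ga,BK} and the references in \cite{BK}.)}
If the $3$-manifold $M$ is irreducible, then the abelian group $\pi_1\Diff(M)$ is finitely generated.

{\rm 3) \cite{EE}.}
For a closed orientable surface $\Sigma$, the abelian group $\pi_1\Diff(\Sigma)$ is finitely generated.

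{\rm 4) \cite{Ce68,Wa,EE}.}
Let $N$ be a ball, a handlebody, or the product of an interval with a closed orientable surface of genus at least $2$.
Then every diffeomorphism of $N$ fixed near $\partial N$ is isotopic to the identity relative to $\partial N$.
\end{theorem}

\subsection{Poly-free groups and the groups $\Gamma_n(F)$}
A group is \emph{poly-free of length at most $\ell$} if it has a subnormal series with $\ell$ quotients, each of them free of finite or infinite rank.
This property passes to subgroups.

A group $G$ is of \emph{type $F_n$} if it has a $K(G,1)$-complex with finite $n$-skeleton.
Every group is of type $F_0$, while $F_1$ and $F_2$ mean finitely generated and finitely presented.
Type $F_n$ is neither gained nor lost on passing to a subgroup of finite index or to a quotient by a polycyclic normal subgroup, see \cite[\S7.2]{Ge}.

Let $F$ be a closed connected orientable surface of genus at least $2$.
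For $n\geq1$ consider the space of \emph{chains}
\[
C_n(F)=\{(x_0,\ldots,x_n)\in F^{n+1}\mid x_{i-1}\neq x_i \text{ for } i=1,\ldots,n\},
\]
and put
\[
\Gamma_n(F)=\ker\bigl(\pi_1C_n(F)\longrightarrow\pi_1F\times\pi_1F\bigr),
\]
where the homomorphism is induced by the coordinates $x_0$ and $x_n$.
We show in \S\ref{sect:chains} that $\Gamma_n(F)$ is of type $F_{n-1}$ but not of type $F_n$.

\subsection{Action of $\Stab(f)$ on level sets}\label{sect:levels}
Let $X$ be a closed oriented surface, possibly disconnected or empty, with finitely many points removed.
Denote by $\Mod(X)$ the group of isotopy classes of diffeomorphisms of $X$ that preserve the orientation, each component, and each puncture.
Let $\Mod_c(X)$ be the analogous group for diffeomorphisms and isotopies with compact support.

Let $c_1<\cdots<c_k$ be the critical values of a Morse function $f$.
Choose numbers $t_0<c_1<t_1<\cdots<c_k<t_k$ and put
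\[
\Sigma_i=f^{-1}(t_i),\qquad
M_i=f^{-1}[t_{i-1},t_i],\qquad
L_i=f^{-1}(c_i)\setminus\{\text{critical points}\}.
\]
Near a saddle the critical level is a cone with two halves, so $L_i$ has two punctures for each saddle of value $c_i$.

Fix charts at the critical points in which $f=c_i-|x|^2+|y|^2$, and a gradient-like vector field $\xi$ equal to $(-x,y)$ in these charts.
The trajectories of $\xi$ embed $L_i$ as an open subset into both $\Sigma_{i-1}$ and $\Sigma_i$.
Extension by the identity then gives homomorphisms
\[
\Mod(\Sigma_{i-1})\longleftarrow\Mod_c(L_i)\longrightarrow\Mod(\Sigma_i).
\]
Let $\Lambda(f)$ be their fibre product.
Thus $\Lambda(f)$ consists of the tuples $(\lambda_1,\ldots,\lambda_k)$ with $\lambda_i\in\Mod_c(L_i)$ such that $\lambda_i$ and $\lambda_{i+1}$ have the same image in $\Mod(\Sigma_i)$ for every $i$.

Let $\Pure(f)\subset\Stab(f)$ consist of the diffeomorphisms that preserve the orientation, each critical point, each component of every $\Sigma_i$ and $L_i$, and each puncture of every $L_i$.
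This subgroup has finite index and is a union of path components.
There are natural homomorphisms
\[
\pi_0\Pure(f)\xrightarrow{\ \rho\ }\prod_{i=1}^k\bigl(\Mod(L_i)\times\Mod(\Sigma_i)\bigr)\xleftarrow{\ \sigma\ }\Lambda(f),
\]
the first of which is given by restriction.

\begin{theorem}\label{th:structure}
Let $f$ be a Morse function on $M$ with $s$ saddles.

{\rm 1)} The kernel of $\rho$ is polycyclic, and $\rho$ has the same image as $\sigma$.

{\rm 2)} This image is poly-free of length at most $5s$.

{\rm 3)} Some subgroup of finite index in $\pi_1\Orb(f)$ maps onto a poly-free group with solvable kernel.
If $M$ is irreducible, this kernel is polycyclic.
\end{theorem}

\subsection{Polar functions}
A Morse function on $M$ is \emph{polar} if it has only one local minimum and one local maximum.
It then has the same number $g$ of critical points of indices $1$ and $2$, and we call $g$ its \emph{genus}.

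A polar function is \emph{ordered} if all its critical values of index $1$ are smaller than all those of index $2$.
A level $\Sigma$ between these two sets of values, the \emph{middle level}, splits $M$ into a lower handlebody $V$ and an upper handlebody $W$ of genus $g$.
A \emph{meridian} of $V$ or $W$ is an essential circle in $\Sigma$ bounding a disk in that handlebody.
Following \cite{CG}, $\Sigma$ is \emph{strongly irreducible} if every meridian of $V$ meets every meridian of $W$.

Let $\Comp$ be a path component of the space of polar Morse functions on $M$.
It contains ordered functions \cite[\S4]{Mi}.
We call $\Comp$ \emph{strongly irreducible} if one of them has a strongly irreducible middle level.

\begin{theorem}\label{th:dichotomy}
Let $\Comp$ be a path component of the space of polar Morse functions of genus $g\geq2$ on $M$.

{\rm 1)} If $\Comp$ is strongly irreducible, then $\pi_1\Orb(f)$ is virtually polycyclic for every $f\in\Comp$.

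{\rm 2)} Otherwise $\Comp$ contains a function $f$ with distinct critical values such that $\pi_1\Orb(f)$ has a free subgroup of rank $2$.
If $g\geq4$, then $f$ can be chosen so that a subgroup of finite index in $\pi_1\Orb(f)$ maps onto a free group of infinite rank.
In that case $\pi_1\Orb(f)$ is not finitely generated.
\end{theorem}

\begin{corollary}\label{cor:minimal}
Let $M$ be irreducible, non-Haken, and of Heegaard genus at least $2$.
If a Morse function $f$ on $M$ has the least possible number of critical points, then $\pi_1\Orb(f)$ is virtually polycyclic.
\end{corollary}

\begin{theorem}\label{th:lengths}
Let $F\subset M$ be a Heegaard surface of genus $m\geq2$, and let $n\geq1$.
There is a polar Morse function $f$ on $M$ with $6n+2m+8$ critical points, all of distinct values, such that a subgroup of finite index in $\pi_0\Stab'(f)$ maps onto $\Gamma_n(F)$ with polycyclic kernel.

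Consequently $\pi_0\Stab'(f)$ is of type $F_{n-1}$ but not of type $F_n$.
If $M$ is irreducible, the same is true of $\pi_1\Orb(f)$.
\end{theorem}

These theorems are proved in \S\ref{sect:critical}, \S\ref{sect:dichotomy} and \S\ref{sect:lengths}.
The next observation, proved in \S\ref{sect:high}, shows that Theorem~\ref{th:structure} is a low-dimensional phenomenon.

\begin{proposition}\label{pr:high}
Let $M$ be a closed connected manifold of dimension at least $5$.
Then every finitely presented group embeds into $\pi_1\Orb(f)$ for some Morse function $f$ on $M$.
\end{proposition}

\begin{remark}
The standard splittings of $S^3$ of genus at least $2$ are not strongly irreducible.
So on $S^3$ solvability fails already for a function with six critical points, and finite generation fails for one with ten.
By \cite{LB}, a path component of a fibre of persistent homology on Morse functions on $S^3$ therefore need not have the homotopy type of a finite complex.
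\end{remark}

\begin{remark}
The number of critical points in Theorem~\ref{th:lengths} has to grow linearly with $n$.
Indeed, a poly-free group of length $\ell\geq2$ has cohomological dimension at most $\ell$, so if it is of type $F_\ell$, then it is of type $F_n$ for all $n$.
\end{remark}

\begin{remark}
Theorem~\ref{th:dichotomy} is a criterion for whole components.
We do not obtain a criterion for finite generation of $\pi_1\Orb(f)$ for an individual function, and we do not treat dimension four.
\end{remark}

\section{Critical level sets}\label{sect:critical}
We write $T_a$ for the Dehn twist along a circle $a$.
The following facts about surfaces are standard.

\begin{lemma}\label{lm:surfaces}
{\rm (1)} The kernel of $\Mod_c(X)\to\Mod(X)$ is abelian and is generated by the twists around the punctures.

{\rm (2)} Let $X'$ be obtained from a connected surface $X$ by filling in one puncture.
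The kernel of $\Mod(X)\to\Mod(X')$ is $\pi_1X'$ if $\chi(X')<0$, and is trivial otherwise.
If $F$ is closed of genus at least $2$, then the kernel of $\Mod(F\setminus\{z,z'\})\to\Mod(F)$ is $\pi_1C_1(F)$, and filling in a puncture corresponds to forgetting a coordinate.

{\rm (3)} Let $C$ be a union of disjoint, essential, pairwise non-isotopic circles in a closed surface $\Sigma$.
Cutting along $C$ defines a homomorphism from the group of classes fixing each oriented circle of $C$ to $\Mod(\Sigma\setminus C)$.
Its kernel is generated by the twists along these circles.

{\rm (4)} Twists along two circles with geometric intersection number at least $2$ generate a free group of rank $2$.
The stabilizer in $\Mod(X)$ of two circles that fill $X$ is finite.

{\rm (5)} Let $\Sigma$ be closed and connected of genus at least $2$.
Every subgroup of $\Mod(\Sigma)$ has a subgroup $H$ of finite index with the following property.
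There is a possibly empty system $C$ as in {\rm(3)}, whose oriented circles are fixed by $H$, such that on each component of $\Sigma\setminus C$ the group induced by $H$ is trivial or contains a pseudo-Anosov class.

{\rm (6)} If $a,b$ are essential circles in the boundary of a handlebody of genus at least $2$, then there is a diffeomorphism $\psi$ of the handlebody such that $\psi(a)$ and $b$ fill the boundary.
\end{lemma}
\begin{proof}
For (1)--(4) see \cite[Chapters 2--4 and 9]{FM}, and for (5) see \cite[Chapter 7]{Iv}.
For (6), take a high power of a pseudo-Anosov map that extends over the handlebody; such maps are constructed, for example, in \cite[\S3]{MMS}.
\end{proof}

The trajectories through $L_i$ sweep out an open subset $L_i\times[t_{i-1},t_i]$ of $M_i$, on which $f$ is the second coordinate.
For a compactly supported diffeomorphism $\lambda$ of $L_i$, let $\widehat\lambda$ be the diffeomorphism of $M_i$ equal to $\lambda\times\id$ on this subset and to the identity elsewhere.

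Let $\Pure_i$ be the group of diffeomorphisms of $M_i$ preserving $f$ and satisfying the conditions that define $\Pure(f)$.
The next lemma rests on the usual linearization argument, cf.~\cite{Ce70,KM2}.

\begin{lemma}\label{lm:standard}
Every $h\in\Pure_i$ is smoothly isotopic in $\Pure_i$ to some $\widehat\lambda$.
\end{lemma}
\begin{proof}
In the chart at a critical point, $h$ preserves the quadratic form $q=-|x|^2+|y|^2$.
So do the maps $v\mapsto h(\tau v)/\tau$, which join $h$ to its differential as $\tau$ decreases from $1$ to $0$.
The differential preserves the orientation and, at a saddle, each half of the cone $q=0$.
Hence it lies in the identity component of the orthogonal group of $q$.

We obtain a smooth family of $q$-preserving embeddings of a small ball, fixing the origin and joining $h$ to the inclusion.
Its velocity field annihilates $f$, and still does so after multiplication by a bump function.
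Integrating the product, we reduce to the case when $h$ is fixed near all critical points.

Now $\lambda=h|_{L_i}$ has compact support, and $h'=\widehat\lambda^{-1}\circ h$ is fixed on $L_i$ and on a union $O$ of small round balls about the critical points.
The fields $\xi_\tau=(1-\tau)\xi+\tau h'_*\xi$ are gradient-like and equal $\xi$ on $O$.
Given $v\in M_i$, follow the trajectory of $\xi$ from $v$ towards the level $c_i$ until it is in $L_i\cup O$, and then return to the level $f(v)$ along $\xi_\tau$.
Call the resulting point $\psi_\tau(v)$.

A trajectory that enters $O$ on its way to the level $c_i$ stays in $O$ until it reaches that level or converges to a critical point.
So $\psi_\tau(v)$ does not depend on where we stop.
It follows that $\psi_\tau$ is smooth, and its inverse is obtained by exchanging $\xi$ and $\xi_\tau$.
Thus $\psi_\tau$ is an isotopy in $\Pure_i$ from $\psi_0=\id$ to $\psi_1=h'$.
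\end{proof}

\subsection{Proof of Theorem~\ref{th:structure}}
1) By Lemma~\ref{lm:standard} the image of $\rho$ lies in that of $\sigma$.
Conversely, let $(\lambda_i)\in\Lambda(f)$ and choose representatives.
The restrictions of $\widehat\lambda_i$ and $\widehat\lambda_{i+1}$ to $\Sigma_i$ are isotopic.
Inserting such isotopies level by level in collars of the $\Sigma_i$, we glue the $\widehat\lambda_i$ to an element $h\in\Pure(f)$ with $\rho(h)=\sigma((\lambda_i))$.

To study the kernel, replace $\pi_0\Pure(f)$ by the group $E$ of smooth isotopy classes in $\Pure(f)$.
This is enough, since $E$ maps onto $\pi_0\Pure(f)$.
Let $E_i$ be the analogous group for $\Pure_i$.
By Lemma~\ref{lm:standard}, $\Mod_c(L_i)$ maps onto $E_i$.
So by Lemma~\ref{lm:surfaces}(1) the kernel of $E_i\to\Mod(L_i)$ is finitely generated and abelian.
It remains to show the same for the kernel of $E\to\prod E_i$.

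Suppose that $h|_{M_i}$ is joined to the identity by an isotopy $h_\tau$ in $\Pure_i$.
Take a smooth function $\beta:[t_{i-1},t_i]\to[0,1]$ equal to $1$ near $c_i$ and to $0$ near the ends.
Then $v\mapsto h_{\tau\beta(f(v))}(v)$ is an isotopy in $\Pure_i$ which is stationary near $\partial M_i$.
After doing this for all $i$, the map $h$ is fixed near all critical levels.
Between consecutive critical levels it is then given by a loop in $\Diff(\Sigma_i)$.
Hence the kernel in question lies in a homomorphic image of $\prod\pi_1\Diff(\Sigma_i)$, and 3) of Theorem~\ref{th:known} applies.

2) List the levels in the order $L_1,\Sigma_1,L_2,\Sigma_2,\ldots$, and filter the image of $\sigma$ by the normal subgroups consisting of the elements that are trivial on an initial part of this list.
Let $s_i$ be the number of saddles of value $c_i$.
There are two kinds of quotients.

Suppose that $\lambda\in\Mod_c(L_i)$ is trivial in $\Mod(L_i)$.
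Then $\lambda$ is a product of twists around punctures.
In $\Sigma_i$ the two twists coming from one saddle are equal or trivial, so the image of $\lambda$ lies in a fixed free abelian group of rank at most $s_i$.

Now suppose that $\lambda$ is trivial in $\Mod(\Sigma_{i-1})$.
Let $L$ be a component of $L_i$, and let $\overline L$ be the closed surface obtained by filling in its punctures.
We claim that $\lambda$ is trivial in $\Mod(\overline L)$.
This is clear if $L$ is closed.
Otherwise collapse $\Sigma_{i-1}\setminus L$ to a point.
The result is $\overline L$ with finitely many points identified, and up to homotopy it retracts onto $\overline L$.
Every loop $\alpha$ in $L$ is freely homotopic to $\lambda(\alpha)$ in $\Sigma_{i-1}$, hence also in $\overline L$.
A mapping class of a closed surface fixing all free homotopy classes of oriented loops is trivial, which proves the claim.

So the corresponding quotient embeds into the product of the kernels of the maps $\Mod(L)\to\Mod(\overline L)$.
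The fundamental group of a closed hyperbolic surface is free-by-cyclic.
Therefore, by Lemma~\ref{lm:surfaces}(2), this product is poly-free of length at most twice the number of punctures, that is, at most $4s_i$.
The total length is at most $5s$.

3) Take the preimage of $\pi_0\Stab'(f)\cap\pi_0\Pure(f)$ in $\pi_1\Orb(f)$, and use~\eqref{eq:seq} and 2) of Theorem~\ref{th:known}.
\qed

\medskip

For a saddle of index $1$ and value $c_i$, the trajectories leaving it meet $\Sigma_i$ in a circle.
For a saddle of index $2$, the trajectories entering it meet $\Sigma_{i-1}$ in a circle.
In both cases we speak of the \emph{vanishing circle} of the saddle.

\begin{lemma}\label{lm:cut}
Suppose that all critical points of value $c_i$ have index $1$ and that $\Sigma_{i-1}$ is connected.
Then the class induced on $\Sigma_i$ by any $h\in\Pure(f)$ fixes their oriented vanishing circles.
The class on $L_i$ is obtained from it by cutting along these circles, and the class on $\Sigma_{i-1}$ by then filling in the punctures.
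The same holds for index $2$, with $\Sigma_{i-1}$ and $\Sigma_i$ interchanged.
\end{lemma}
\begin{proof}
The surface $L_i$ is the complement of finitely many points in $\Sigma_{i-1}$, so it is connected.
It is also the complement of the vanishing circles in $\Sigma_i$.
Hence these circles are essential and pairwise non-isotopic.
Now apply Lemmas~\ref{lm:standard} and~\ref{lm:surfaces}(3).
\end{proof}

\section{Chains of points on a surface}\label{sect:chains}
Let $F$ be closed of genus at least $2$, and take distinct points $z_0,\ldots,z_n\in F$ as the base point of $C_n(F)$.
The space $C_n(F)$ is the fibre product of $C_{n-1}(F)$ and $C_1(F)$ over $F$.
Each projection $C_1(F)\to F$ is a bundle whose fibre is a punctured surface.
By induction $C_n(F)$ is aspherical, and its fundamental group is the corresponding fibre product of $n$ copies of $\pi_1C_1(F)$.

Together with Lemma~\ref{lm:surfaces}(2), this identifies $\Gamma_n(F)$ with the group of tuples
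\[
(b_1,\ldots,b_n),\qquad b_i\in\Mod(F\setminus\{z_{i-1},z_i\}),
\]
which satisfy, with the convention $b_0=b_{n+1}=1$, the condition
\begin{equation}\label{eq:chain}
b_i \text{ and } b_{i+1} \text{ have the same image in } \Mod(F\setminus z_i),\qquad i=0,\ldots,n.
\end{equation}
Note that~\eqref{eq:chain} forces every $b_i$ to be trivial in $\Mod(F)$.

\begin{proposition}\label{pr:chains}
The group $\Gamma_n(F)$ has a classifying space obtained from a finite complex by attaching infinitely many $n$-cells.
Hence it is of type $F_{n-1}$ but not of type $F_n$.

The group $\Gamma_1(F)$ is free of infinite rank, and is generated by the twists along the circles that bound a disk in $F$ containing $z_0$ and $z_1$.
\end{proposition}

The idea of counting infinitely many critical points in a covering space comes from M.~Kapovich \cite{Ka} and A.~Dimca, S.~Papadima and A.~Suciu \cite{DPS}.
The local computation below is a simple case of stratified Morse theory \cite{GM}.

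\begin{proof}
Give $F$ a hyperbolic metric and let $\HHH\to F$ be its universal covering.
Put $Y=F^{n-1}\times\HHH$.
For a point $(x_1,\ldots,x_{n-1},\widetilde x_n)\in Y$, let $x_n\in F$ be the image of $\widetilde x_n$, and set $x_0=z_0$.
The equations $x_{i-1}=x_i$ define submanifolds $D_1,\ldots,D_n\subset Y$ of codimension $2$ with normal crossings.
Their complement $Y^\circ$ is a connected covering of the fibre $x_0=z_0$ of the bundle $C_n(F)\to F$, and is a $K(\Gamma_n(F),1)$-space.

For $n=1$ the space $Y^\circ$ is $\HHH$ with an infinite discrete set removed.
Its fundamental group is free of infinite rank and is generated by loops around single removed points.
As mapping classes these are conjugates of the twist along one circle enclosing $z_0$ and $z_1$.
This proves the last statement.

In general, for every proper subset $I\subset\{1,\ldots,n\}$ the projection of $D_I=\bigcap_{i\in I}D_i$ to $\HHH$ is a proper submersion, because the equations indexed by $I$ do not tie $x_n$ to $x_0$.
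The full intersection $Z=D_1\cap\cdots\cap D_n$ has one point for each lift of $z_0$.

Let $r$ be the squared distance from a point of $\HHH$, chosen so that the values of $r$ at the lifts of $z_0$ are positive and distinct, say $a_1<a_2<\cdots$.
Let $\varphi=r(\widetilde x_n)$.
This is a proper function on $Y$.
Write $Y^\circ_a=Y^\circ\cap\{\varphi<a\}$.

Over the disk $\{r<a_1\}$, vector fields can be lifted to fields tangent to all $D_i$.
So $Y^\circ_{a_1}$ is the product of this disk with a fibre.
The fibre is the complement of submanifolds with normal crossings in the closed manifold $F^{n-1}$, and has the homotopy type of a finite complex.
We claim that $Y^\circ_{a_{j+1}}$ is obtained from $Y^\circ_{a_j}$, up to homotopy, by attaching one $n$-cell.

Let $p\in Z$ be the point with $\varphi(p)=a_j$.
Near the corresponding lift of $z_0$ choose a smooth complex-valued coordinate $\zeta$ with $r=a_j+\operatorname{Re}\zeta$, and use it also on $F$ near $z_0$.
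Then $u_i=\zeta(x_i)-\zeta(x_{i-1})$, $i=1,\ldots,n$, are coordinates at $p$ in which
\[
D_i=\{u_i=0\},\qquad \varphi=a_j+\operatorname{Re}(u_1+\cdots+u_n).
\]
Let $U$ be a small open round ball about $p$, and put $A=\{\varphi<a_j\}\cup U$.
Take any $b<a_{j+1}$ with $\overline U\subset\{\varphi<b\}$, and let $K=\varphi^{-1}[a_j,b]\setminus U$.
The set $K$ is compact and misses $Z$.

There is a compactly supported vector field $\eta$ on $Y$, tangent to all $D_i$, such that $\eta\varphi<0$ on $K$ and $\eta$ points into $U$ along $K\cap\partial U$.
These conditions are convex, so it suffices to meet them locally.
Near each point of $K$ the submersions above give a field $\eta_0$, tangent to all $D_i$, with $\eta_0\varphi<0$.
Near a point of $K\cap\partial U$ we add a small multiple of $\eta_0$ to the inward radial field.

The forward flow of $\eta$ preserves $Y^\circ$, $A$ and $\{\varphi<b\}$, and carries the last set into $A$ in bounded time.
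So $A\cap Y^\circ\subset Y^\circ_b$ is a homotopy equivalence.
Letting $b$ tend to $a_{j+1}$, we get the same for $A\cap Y^\circ\subset Y^\circ_{a_{j+1}}$.

The set $A\cap Y^\circ$ is the union of the open sets $Y^\circ_{a_j}$ and $U\cap Y^\circ$.
Write $u_i=R_ie^{\sqrt{-1}\theta_i}$ and consider the projection to the torus $T^n$ with coordinates $\theta_i$.
On both $U\cap Y^\circ$ and $U\cap Y^\circ_{a_j}$ its fibres are convex in the coordinates $R_i$.
Hence it maps these open sets by homotopy equivalences onto their images, which are $T^n$ and
\[
\{\theta\in T^n\mid \cos\theta_i<0 \text{ for some } i\}.
\]
The latter is the complement of a closed cube in $T^n$, so up to homotopy $T^n$ is obtained from it by attaching one $n$-cell.
This proves the claim, and with it the first statement.

Finally, the resulting complex has infinitely many $n$-cells and finitely many other cells.
So its $(n-1)$-skeleton is finite, while $H_n(\Gamma_n(F);\ZZZ)$ has infinite rank.
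\end{proof}

\section{Functions on handlebodies and cylinders}\label{sect:handlebodies}
In the first two lemmas $f$ is an ordered polar function of genus $g\geq2$, with middle level $\Sigma$ and handlebodies $V$, $W$.
Every non-empty regular level of $f$ bounds a handlebody and is therefore connected.
Both lemmas also hold for $W$, as one sees by replacing $f$ with $-f$.

\begin{lemma}\label{lm:descent}
Let $h\in\Pure(f)$, and let $X\subset\Sigma$ be a compact connected subsurface with essential boundary circles.
Suppose that the class of $h|_\Sigma$ has a representative which preserves $X$ and each of its boundary circles, and is pseudo-Anosov on $X$.
Then some boundary circle of $X$ is a meridian of $V$.
\end{lemma}
\begin{proof}
Suppose not.
By Dehn's lemma, no boundary circle of $X$ is null-homotopic in $V$.
We show by downward induction that each non-empty $\Sigma_i\subset V$ contains a copy $X_i$ of $X$ with the same properties: its boundary circles are not null-homotopic in $V$, and the class of $h|_{\Sigma_i}$ has a representative which preserves them and is pseudo-Anosov on $X_i$.

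Assume this for some $i\geq2$.
By Lemma~\ref{lm:cut} the vanishing circles of the saddles of value $c_i$ are fixed by the class of $h|_{\Sigma_i}$.
A class which is pseudo-Anosov on $X_i$ fixes no circle meeting $X_i$ essentially, so $X_i$ can be isotoped off all of them.
They are null-homotopic in $V$, so none is parallel to a boundary circle of $X_i$.
We can therefore choose the representative to be fixed near the vanishing circles as well.
Carry $X_i$ and this representative down to $\Sigma_{i-1}$ along $\xi$.
By Lemma~\ref{lm:cut} the result represents the class of $h|_{\Sigma_{i-1}}$, and this completes the induction step.

The lowest level $\Sigma_1$ is a sphere, so $X_1$ can have no boundary and is itself a sphere.
This is impossible, as a sphere has no pseudo-Anosov map.
\end{proof}

For related arguments about reducible automorphisms of Heegaard splittings see \cite{JR}.
A \emph{complete system} of $V$ consists of $g$ disjoint disks that cut $V$ into a ball.

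\begin{lemma}\label{lm:disks}
Let $B_1,\ldots,B_g$ be a complete system of $V$.
There is a path of Morse functions, constant near $W$, from $f$ to a function $f'$ with the following property.
Its critical points $p_1,\ldots,p_g$ of index $1$ satisfy $f'(p_1)<\cdots<f'(p_g)$, and for some gradient-like field the ascending disk of $p_j$ in $V$ is isotopic to $B_j$.
\end{lemma}
\begin{proof}
This is the classical realization of handle slides, see \cite[\S4 and \S7]{Mi}.
For a generic gradient-like field no trajectory joins two points of index $1$, and the ascending disks form a complete system.
The critical values can then be put in any order without changing the field.
The old and new functions differ by constants near the critical points, so the segment between them consists of Morse functions.

If one saddle is higher than another, then changing the field in a collar of an intermediate level slides the upper handle over the lower one along any prescribed arc.
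This replaces the ascending disk of the lower saddle by a band sum of the two disks.
Any two complete systems of a handlebody are related by such moves and isotopies \cite{Si}.
\end{proof}

The next two lemmas provide pieces from which a Morse function $f$ on $M$ will be assembled.
Each piece will be the whole preimage under $f$ of an interval, and may be used upside down.

A circle on the boundary of a handlebody is \emph{primitive} if it crosses the boundary of some properly embedded disk exactly once.
Attaching a $2$-handle along a primitive circle gives a handlebody of genus one less.

\begin{lemma}\label{lm:rigid}
A handlebody $H$ of genus $q\geq1$ carries a Morse function with top regular level $\partial H$, whose critical points have distinct values and are, in order, one minimum, $q+1$ points of index $1$, and one point of index $2$, and which has the following property.
If this function is a piece of $f$, then a subgroup of finite index in $\pi_0\Pure(f)$ induces the trivial class on all $\Sigma_i$ and $L_i$ contained in $H$.
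\end{lemma}
\begin{proof}
Build a handlebody $H'$ of genus $q+1$ from a ball by attaching $1$-handles one at a time, and let $d\subset\partial H'$ be the vanishing circle of the last one.
By Lemma~\ref{lm:surfaces}(6) there is a primitive circle $c$ such that $c$ and $d$ fill $\partial H'$.
Attaching a $2$-handle along $c$ gives $H$.
All regular levels are connected.

By Lemma~\ref{lm:cut} the classes induced on $\partial H'$ fix $c$ and $d$, so they form a finite group.
By the same lemma the class on $\partial H'$ determines the classes on all other levels in $H$.
\end{proof}

Let $\Psi$ be a closed connected surface of positive genus, and $\Delta\subset\Psi$ be a disk.
Denote by $B(\Psi,\Delta)$ the cylinder $\Psi\times[0,1]$ with a $1$-handle attached inside $\Delta\times1$.
Its upper boundary is obtained from $\Psi$ by replacing $\Delta$ with a one-holed torus.
A diffeomorphism $\beta$ of $\Psi$ fixed near $\Delta$ has an obvious extension over $B(\Psi,\Delta)$, equal to $\beta\times\id$ on the cylinder and to the identity on the handle.

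\begin{lemma}\label{lm:block}
The cobordism $B(\Psi,\Delta)$ carries a Morse function, constant on both boundary components and equal to the projection on $(\Psi\setminus\Delta)\times[0,1]$, with three critical points of indices $1,1,2$ and increasing values, and with the following property.

If this function is a piece of $f$, then there is a subgroup of finite index in $\pi_0\Pure(f)$ such that each of its elements induces, on all levels in $B(\Psi,\Delta)$, the same classes as the obvious extension of a single diffeomorphism $\beta$ of $\Psi$ fixed near $\Delta$.
This subgroup contains the class of every $h\in\Pure(f)$ that induces on these levels the same classes as such an extension.
\end{lemma}
\begin{proof}
Take $H'$, $c$ and $d$ from the previous proof with $q=1$, with $c$ and $d$ in minimal position on $\Theta=\partial H'$.
Form the boundary connected sum of $\Psi\times[0,1]$ and $H'$ along a disk in $\Delta\times1$ and a disk in $\Theta\setminus(c\cup d)$ lying on the initial ball of $H'$.
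This amounts to attaching two $1$-handles inside $\Delta\times1$.
Then attach a $2$-handle along $c$.
It turns $H'$ into a solid torus, so the result is $B(\Psi,\Delta)$.

On the level $\Psi\#\Theta$ every $h\in\Pure(f)$ fixes $c$ and $d$ up to isotopy.
So it fixes the boundary of the subsurface they fill, which is $\partial\Delta$.
By Lemma~\ref{lm:surfaces}(4) the classes induced on the punctured surface $\Theta$ form a finite group.
Take the kernel of the homomorphism from $\pi_0\Pure(f)$ to this group.
An element lies in this kernel exactly when its class on $\Psi\#\Theta$ has a representative $\beta$ supported in $\Psi\setminus\Delta$.
All three vanishing circles lie over $\Delta$, so by Lemma~\ref{lm:cut} the same $\beta$ then represents the classes on the other levels.
\end{proof}

\section{Proof of Theorem~\ref{th:dichotomy}}\label{sect:dichotomy}
\subsection{Strongly irreducible components}
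Let $f_0\in\Comp$ be an ordered function with strongly irreducible middle level.

\step1 \emph{Every $f\in\Comp$ is ordered and has a strongly irreducible middle level.}

Let $f_\tau$ be a path in $\Comp$ starting at $f_0$.
As long as $f_\tau$ is ordered, its middle level changes by an isotopy.
Suppose that $\tau_0$ is the first time at which $f_\tau$ is not ordered.
At this time a critical point $p$ of index $1$ and a critical point $q$ of index $2$ have the same value.

For $\tau$ slightly smaller than $\tau_0$, choose disjoint Morse charts at $p$ and $q$ of size independent of $\tau$.
The middle value is close to both critical values.
So the ascending disk of $p$ in $V$ and the descending disk of $q$ in $W$ lie in these charts, and are disjoint.
The first disk does not separate $V$, since otherwise each side would contain a local minimum.
Similarly the second does not separate $W$.
Their boundaries are disjoint meridians, which is a contradiction.

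\step2 \emph{For $f\in\Comp$ the group $\pi_1\Orb(f)$ is virtually polycyclic.}

By Lemma~\ref{lm:cut}, the class induced by $h\in\Pure(f)$ on the middle level $\Sigma$ determines $\rho(h)$.
So by Theorem~\ref{th:structure} the homomorphism $\pi_0\Pure(f)\to\Mod(\Sigma)$ has polycyclic kernel.

Apply Lemma~\ref{lm:surfaces}(5) to its image, obtaining $H$ and $C$.
Suppose that an element of $H$ is pseudo-Anosov on a component $X$ of $\Sigma\setminus C$.
By Lemma~\ref{lm:descent}, $\partial X$ contains a meridian of $V$ and a meridian of $W$.
These are disjoint or equal, and in the latter case we replace one by a parallel copy.
This contradicts Step~1.

Hence $H$ consists of products of twists along $C$, and is finitely generated and abelian.
So $\pi_0\Stab(f)$ is virtually polycyclic.
By Haken's lemma, see \cite{CG}, a manifold with a strongly irreducible splitting is irreducible.
Statement 1) now follows from~\eqref{eq:seq} and 2) of Theorem~\ref{th:known}.

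\subsection{The remaining components}
Suppose that $\Comp$ is not strongly irreducible, and take an ordered function in $\Comp$.
Its middle level $\Sigma$ contains disjoint meridians $d$ of $V$ and $e$ of $W$.

\step1 \emph{Choice of $f$.}

If $d$ is separating, then its disk cuts $V$ into two handlebodies of positive genus.
We replace $d$ by a non-separating meridian of the one that does not contain $e$.
In the same way we make $e$ non-separating.
If now $d$ and $e$ are isotopic, we replace $e$ by another circle from a complete system of $W$ containing $e$.
Thus $d$ and $e$ are disjoint, non-separating and non-isotopic.

Let $\Sigma_d$ be the surface obtained by compressing $\Sigma$ along $d$.
It bounds a handlebody $V_d\subset V$ of genus $g-1$.
The circle $e$ is essential in $\Sigma_d$, for otherwise in $\Sigma$ it would be inessential, parallel to $d$, or separating.
Define $\Sigma_e$ and $W_e$ similarly.
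If $g\geq4$, use Lemma~\ref{lm:surfaces}(6) to choose non-separating meridians $d'$ of $V_d$ and $e'$ of $W_e$ such that $d',e$ fill $\Sigma_d$ and $e',d$ fill $\Sigma_e$.

By Lemma~\ref{lm:disks} there is an ordered $f\in\Comp$ with distinct critical values and middle level $\Sigma$ such that:
\begin{itemize}
\item $d$ and $e$ are the vanishing circles of the saddles immediately below and above $\Sigma$, so the neighbouring regular levels are $\Sigma_d$ and $\Sigma_e$;
\item if $g\geq4$, then $d'$ and $e'$ are the vanishing circles of the next saddles below $\Sigma_d$ and above $\Sigma_e$.
\end{itemize}

The surface $\Sigma\setminus(d\cup e)$ is either connected of genus $g-2$, or has two components whose genera are positive and add up to $g-1$.
Let $X$ be a component of the largest genus.
It has a puncture $z_0$ coming from $d$ and a puncture $z_1$ coming from $e$.

\step2 \emph{Some elements of $\Stab'(f)$.}

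Let $c\subset X$ be any circle bounding a disk that contains the punctures $z_0,z_1$ and no others.
Then $c$, $d$ and $e$ bound a pair of pants $P\subset\Sigma$.
Put
\[
\eta_c=T_c\,T_d^{-1}\,T_e^{-1}\in\Mod(\Sigma).
\]
This is an \emph{eyeglass twist} in the sense of M.~Freedman and M.~Scharlemann \cite{FS}.
It has a representative supported in the interior of $P$.
In $\Sigma_d$ the circle $d$ is trivial and $c$ is parallel to $e$, so this representative induces the trivial class on $\Sigma_d$.
Likewise it induces the trivial class on $\Sigma_e$.
Using it on the two critical levels adjacent to $\Sigma$, and the identity on all others, we get an element of $\Lambda(f)$.
By Theorem~\ref{th:structure} there is $h_c\in\Pure(f)$ that induces $\eta_c$ on $\Sigma$ and the trivial classes on $\Sigma_d$ and $\Sigma_e$.

We claim that $h_c\in\Stab'(f)$.
Let $D\subset V$ and $E\subset W$ be disks bounded by $d$ and $e$.
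Pushing $P\cup D$ into $V$ gives an annulus with boundary $c\cup e$.
Twists along this annulus and along $D$ extend $\eta_c$ over $V$.
In the same way $P\cup E$ and $E$ give an extension over $W$.
The resulting diffeomorphism of $M$ is supported in a regular neighbourhood of the disk $D\cup P\cup E$, which is a ball.
By 4) of Theorem~\ref{th:known}, applied to this ball and to $V$ and $W$, it is isotopic both to the identity and to $h_c$.
This proves the claim.

The group $\pi_0\Pure(f)$ fixes the oriented circles $d$ and $e$, so it maps to $\Mod(X)$, and $h_c$ goes to $T_c$.
The surface $X$ has positive genus or is a sphere with four punctures.
So there are two circles $c$ as above that intersect essentially.
Being separating in $X$, they meet at least twice, and their twists generate a free group of rank $2$.
By~\eqref{eq:seq} a subgroup of $\pi_1\Orb(f)$ maps onto this group.
Hence $\pi_1\Orb(f)$ has a free subgroup of rank $2$.

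\step3 \emph{The case $g\geq4$.}

Now the closed surface $F$ obtained from $X$ by filling in all punctures has genus at least $2$.
The classes induced by $\Pure(f)$ on $\Sigma_d$ fix $d'$ and $e$, so they form a finite group.
The same holds on $\Sigma_e$.
Let $G$ be the subgroup of $\pi_0\Stab'(f)\cap\pi_0\Pure(f)$ that acts trivially on both.
It has finite index in $\pi_0\Stab'(f)$ and contains all $h_c$.

Filling in the punctures of $X$ other than $z_0,z_1$ gives a homomorphism
\[
G\longrightarrow\Mod(F\setminus\{z_0,z_1\}).
\]
If we also fill in $z_0$, we get a class determined by the class on $\Sigma_d$, hence trivial.
Similarly filling in $z_1$ gives the trivial class.
So the image lies in $\Gamma_1(F)$.

Every disk in $F$ containing $z_0$ and $z_1$ can be shrunk to a neighbourhood of an arc that misses the other punctures.
Hence the images of the $h_c$ include all the generators in Proposition~\ref{pr:chains}.
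Thus $G$ maps onto the free group $\Gamma_1(F)$ of infinite rank, and so does its preimage in $\pi_1\Orb(f)$.
This proves Theorem~\ref{th:dichotomy}.
\qed

\subsection{Proof of Corollary~\ref{cor:minimal}}
Suppose that a Morse function has $m_0$ minima and $m_3$ maxima, and that arranging its critical values by index gives a Heegaard splitting of genus $g$.
Then it has $2g-2+2m_0+2m_3$ critical points.
Conversely, every splitting of genus $g$ comes from a function with $2g+2$ critical points.
So $f$ is polar, and the ordered functions in its component give splittings of minimal genus.
A splitting of minimal genus of an irreducible non-Haken manifold is strongly irreducible by \cite{CG}.
Hence 1) of Theorem~\ref{th:dichotomy} applies.
\qed

\section{Proof of Theorem~\ref{th:lengths}}\label{sect:lengths}
Write $M=U\cup(F\times[0,1])\cup U'$ with handlebodies $U$ and $U'$.
Choose disjoint disks $\Delta_0,\ldots,\Delta_n\subset F$ centred at $z_0,\ldots,z_n$, and put $s_i=\partial\Delta_i$.
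Let $\Psi_i$ be the surface obtained from $F$ by replacing $\Delta_i$ with a one-holed torus.
Let $\Phi_i$ be the surface obtained by doing this for both $\Delta_{i-1}$ and $\Delta_i$.

\step1 \emph{Construction of $f$.}

In each column $\Delta_i\times[0,1]$ introduce a cancelling pair consisting of a $1$-handle $J_i$ and a $2$-handle $K_i$.
Attach these handles in the order
\[
J_0;\quad J_1,K_0;\quad J_2,K_1;\quad\ldots;\quad J_n,K_{n-1};\quad K_n.
\]
The successive intermediate surfaces are $\Psi_0,\Phi_1,\Psi_1,\ldots,\Phi_n,\Psi_n$.
They cut $M$ into the following pieces:
\begin{itemize}
\item a handlebody $H\supset U$ of genus $m+1$ below $\Psi_0$;
\item a copy of $B(\Psi_{i-1},\Delta_i)$ between $\Psi_{i-1}$ and $\Phi_i$, for $i=1,\ldots,n$;
\item an upside down copy of $B(\Psi_i,\Delta_{i-1})$ between $\Phi_i$ and $\Psi_i$, for $i=1,\ldots,n$;
\item a handlebody $H'\supset U'$ of genus $m+1$ above $\Psi_n$.
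\end{itemize}
On these pieces take the functions of Lemmas~\ref{lm:rigid} and~\ref{lm:block}, with signs and additive constants chosen so that they fit together.
This gives a polar Morse function $f$ with $2(m+4)+6n$ critical points, all of distinct values.

Let $G\subset\pi_0\Pure(f)$ consist of the elements that are trivial on all levels in $H$ and $H'$ and lie in the $2n$ subgroups given by Lemma~\ref{lm:block}.
By these two lemmas $G$ has finite index.

\step2 \emph{There is a homomorphism $\theta:G\to\Gamma_n(F)$ with polycyclic kernel.}

Let $h\in G$.
Apply Lemma~\ref{lm:block} to the two pieces adjacent to $\Phi_i$.
It shows that the class of $h$ on $\Phi_i$ fixes $s_{i-1}$ and $s_i$, and is trivial on the two punctured tori that they cut off.
So this class is represented by a diffeomorphism $\beta_i$ of $F$ fixed near $\Delta_{i-1}\cup\Delta_i$.

The diffeomorphism $\beta$ in Lemma~\ref{lm:block} is determined, up to isotopy fixed near $\Delta$, by its class on the upper boundary of $B(\Psi,\Delta)$.
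Indeed, gluing a one-holed torus to a surface induces an injection of mapping class groups \cite[Theorem~3.18]{FM}.
Therefore $\beta_i$ represents the classes of $h$ on all levels from $\Psi_{i-1}$ to $\Psi_i$ inclusive.

Put $\beta_0=\beta_{n+1}=\id$.
Since $h$ is trivial on $\Psi_0$ and $\Psi_n$, the maps $\beta_i$ and $\beta_{i+1}$ induce the same class on $\Psi_i$ for $i=0,\ldots,n$.
Let $b_i\in\Mod(F\setminus\{z_{i-1},z_i\})$ be the class of $\beta_i$.
Cutting $\Psi_i$ along $s_i$, we see that~\eqref{eq:chain} holds.
So $\theta(h)=(b_1,\ldots,b_n)$ defines a homomorphism to $\Gamma_n(F)$.

If $\theta(h)=1$, then by Lemma~\ref{lm:surfaces}(1) each $\beta_i$ is isotopic to a product of twists along $s_{i-1}$ and $s_i$.
The $\beta_i$ determine $\rho(h)$, so $\rho(\ker\theta)$ is finitely generated and abelian.
By Theorem~\ref{th:structure} the group $\ker\theta$ is polycyclic.

\step3 \emph{The homomorphism $\theta$ maps $G\cap\pi_0\Stab'(f)$ onto $\Gamma_n(F)$.}

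Let $(b_1,\ldots,b_n)$ satisfy~\eqref{eq:chain}.
Represent $b_i$ by a diffeomorphism $\beta_i$ of $F$ fixed near $\Delta_{i-1}\cup\Delta_i$, and again put $\beta_0=\beta_{n+1}=\id$.
Up to isotopy fixed near $\Delta_i$, the maps $\beta_i$ and $\beta_{i+1}$ differ by a power of $T_{s_i}$.
Remove this difference by composing $\beta_{i+1}$ with a power of $T_{s_i}$ if $i<n$, and $\beta_n$ with a power of $T_{s_n}$ if $i=n$.
This does not change the $b_i$.
The corrections do not interfere with each other, because for $j\neq i$ the twist $T_{s_i}$ is isotopic to the identity by an isotopy fixed near $\Delta_j$.

The obvious extensions of $\beta_i$ over the two pieces adjacent to $\Phi_i$ preserve $f$.
On $\Psi_i$ the extensions of $\beta_i$ and $\beta_{i+1}$ are now isotopic.
As in the proof of Theorem~\ref{th:structure}, we glue them to each other, and to the identity maps of $H$ and $H'$, by means of isotopies in collars of the $\Psi_i$.
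The resulting diffeomorphism $h\in\Pure(f)$ represents an element of $G$ with $\theta(h)=(b_1,\ldots,b_n)$.
It is supported in the interior of $F\times[0,1]$, so $h\in\Stab'(f)$ by 4) of Theorem~\ref{th:known}.

\medskip

Thus the subgroup $G\cap\pi_0\Stab'(f)$, which has finite index in $\pi_0\Stab'(f)$, maps onto $\Gamma_n(F)$ with polycyclic kernel.
If $M$ is irreducible, then so does its preimage in $\pi_1\Orb(f)$, by~\eqref{eq:seq} and 2) of Theorem~\ref{th:known}.
Proposition~\ref{pr:chains} now gives the stated finiteness properties.
\qed

\section{Proof of Proposition~\ref{pr:high}}\label{sect:high}
Let $\Gamma$ be finitely presented.
The group $\Pi=\Gamma*\ZZZ*\ZZZ$ contains $\Gamma$ and has trivial centre.
Embed a finite $2$-complex with fundamental group $\Pi$ into a ball in $M$, and let $N$ be the boundary of a smooth regular neighbourhood of it.
The codimension of the complex is at least $3$, so $\pi_1N\cong\Pi$.
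Choose a Morse function $f_0$ on $M$ such that $f_0^{-1}[-1,1]$ is a collar $N\times[-1,1]$, on which $f_0$ is the second coordinate $t$.

Fix a Riemannian metric on $N$.
For $x\in N$, change $f_0$ in a small neighbourhood of $(x,0)$ by creating a cancelling pair of critical points of indices $0$ and $1$ on the segment $x\times[-1,1]$.
Use for all $x$ the same model, depending only on $t$ and on the distance to $x$.
Call the resulting function $f_x$, and put $f=f_{x_0}$ for a base point $x_0\in N$.

Along a path $x_\tau$ starting at $x_0$, parallel transport gives an isotopy of normal coordinate charts.
Extend it to an isotopy $\psi_\tau$ of $N$.
Then $\psi_\tau\times\id$, damped to the identity near $t=\pm1$, is an isotopy of $M$ carrying $f$ to $f_{x_\tau}$.
So $x\mapsto f_x$ is a map $N\to\Orb(f)$.

The group $\Stab(f)$ preserves $N\times[-1,1]$ and fixes the only local minimum $p$ of $f$ in it.
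Hence $\pi_0\Stab(f)$ acts on $\pi_1(N\times[-1,1],p)\cong\Pi$.
If $x_\tau$ is a loop, then the final map of the above isotopy lies in $\Stab(f)$ and acts as conjugation by this loop.
Since $\Pi$ has trivial centre, the composition
\[
\Pi\longrightarrow\pi_1\Orb(f)\longrightarrow\pi_0\Stab(f)\longrightarrow\operatorname{Aut}(\Pi)
\]
is injective.
\qed

\end{document}
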